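\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref,titlesec}
\usepackage[margin=3cm]{geometry}

\titleformat{\section}[block]{\Large\bfseries}{\thesection.}{3pt}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}[.]

\newcommand\IR{\mathbb{R}}
\newcommand\IE{\mathbb{E}}
\newcommand\IP{\mathbb{P}}
\newcommand\EE{\mathbf{E}}
\newcommand\PP{\mathbf{P}}
\newcommand\ind{\mathbf{1}}
\newcommand\tL{\tilde{L}}
\newcommand\tR{\tilde{R}}
\newcommand\bV{\mathbf{V}}
\newcommand\hV{\hat{\mathbf{V}}}
\newcommand\bv{\mathbf{v}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cU{\mathcal{U}}
\newcommand\cW{\mathcal{W}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
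\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Pareto's law and the lifetime of chaos\\ in finite exchange economies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $N$-agent version of the Matthes--Toscani model of wealth, with trades that conserve money only on average and Pareto index $\alpha\in(1,\infty)$. Cortez showed that such systems typically collapse as $t\to\infty$. We prove that the collapse affects only the mean wealth, and we find the large-$N$ limits both of the mean and of the fortunes measured in units of it. From any initial state, and at all times much larger than $\log N$, these fortunes obey Pareto's law: the $k$-th largest is asymptotic to $(cN/k)^{1/\alpha}$ for $1\ll k\ll N$. The very largest converge to a non-Poissonian point process, so propagation of chaos always fails at the top. The mean wealth moves on the time scale $T_N=N$, $N/\log N$ or $N^{\alpha-1}$, according as $\alpha>2$, $\alpha=2$ or $\alpha<2$. Its limit is a geometric Brownian motion in the first two cases, and the stochastic exponential of an $\alpha$-stable process in the third. It follows that the kinetic equation approximates the economy if and only if $t=o(T_N)$. We also obtain the exact asymptotics of the almost sure rate of collapse.
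\end{abstract}

\section{Introduction}

\subsection{Kinetic equation and Pareto tails}

Kinetic models of wealth aim to derive Pareto's law from simple rules of trade. In the model of Matthes and Toscani \cite{MT}, two agents who meet with fortunes $x,y\ge0$ leave with
\begin{equation}\label{eq:rule}
x'=Lx+Ry,\qquad y'=\tL y+\tR x .
\end{equation}
The coefficients are random and non-negative, and $\EE[L+\tR]=\EE[\tL+R]=1$, so that money is conserved on average. In an infinite population the distribution of wealth $f_t$ solves
\begin{equation}\label{eq:kinetic}
\frac{d}{dt}\int g\,df_t=\frac12\iint \EE[g(x')+g(y')-g(x)-g(y)]\,f_t(dx)f_t(dy)
\end{equation}
for bounded measurable $g$. Its behaviour is governed by the convex function
\[
\psi(p)=\tfrac12\EE[L^p+R^p+\tL^p+\tR^p]-1 ,
\]
which vanishes at $p=1$. The case of economic interest is the one where $\psi$ has a second zero $\alpha>1$, the \emph{Pareto index}. Under mild assumptions, the equilibrium $f_\infty$ of mean $1$ then satisfies $f_\infty((x,\infty))\sim cx^{-\alpha}$ for some $c>0$.

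\subsection{Particle system}

Real and simulated economies are finite. The $N$-agent economy is the Markov process $\bV_t=(V_t^1,\dots,V_t^N)$ in which, at rate $N/2$, a uniformly chosen ordered pair of distinct agents trades according to \eqref{eq:rule}, with fresh coefficients each time. We split its state into the \emph{mean wealth} and the \emph{rescaled system}:
\[
M_t=\frac1N\sum_i V_t^i,\qquad \hV_t=\bV_t/M_t .
\]

Cortez \cite{C} found that this process behaves quite differently from \eqref{eq:kinetic}. Unless $L+R+\tL+\tR=2$ a.s., every fortune tends to $0$ a.s., while all moments of order $p>1$ diverge. He proved uniform propagation of chaos for strictly conservative trades, but those produce no Pareto tail. On the basis of simulations he suggested that $\hV_t$ is stable, and left its study open.

\subsection{Relevant questions}

Whether the kinetic explanation of Pareto's law applies to a finite population thus comes down to three questions.
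\begin{itemize}
\item[(Q1)] Is the rescaled system close to $f_\infty$ at all large times?
\item[(Q2)] Do its large fortunes follow Pareto's law, and how far up the ranking?
\item[(Q3)] For how long does \eqref{eq:kinetic} describe the original system, and what replaces it afterwards?
\end{itemize}
We answer them for every $\alpha\in(1,\infty)$. Theorem \ref{thm:stability} gives a positive answer to (Q1). This is only a first step, since convergence of the empirical measure does not locate the richest $o(N)$ agents.

Our first main result, Theorem \ref{thm:pareto}, settles (Q2). At any time $t\gg\log N$, and whatever the initial state,
\[
\IP(\hat V_t^1>x)\sim cx^{-\alpha}\quad(1\ll x\le N^{1-\varepsilon}),\qquad
\hat V^{(k)}_t\sim (cN/k)^{1/\alpha}\quad(1\ll k\ll N),
\]
where $\hat V^{(k)}_t$ is the $k$-th largest rescaled fortune. For bounded $k$ we find the joint limit law, which is never the one given by independent samples from $f_\infty$.

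Our second main result, Theorem \ref{thm:mean}, settles (Q3). Put
\begin{equation}\label{eq:TN}
T_N=\begin{cases}N&\text{if }\alpha>2,\\ N/\log N&\text{if }\alpha=2,\\ N^{\alpha-1}&\text{if }1<\alpha<2.\end{cases}
\end{equation}
Then $M_{tT_N}/M_0$ converges to the solution of $dY_t=Y_{t^-}dZ_t$, $Y_0=1$. Here $Z$ is a Brownian motion if $\alpha\ge2$ and a spectrally positive $\alpha$-stable process if $\alpha<2$, with a scale that we compute. Thus chaos lasts exactly for times $o(T_N)$, and at time $tT_N$ the distribution of wealth is $f_\infty$ dilated by the random factor $Y_t$ (Corollary \ref{cor:lifetime}). Theorem \ref{thm:rate} gives the rate of the collapse when $t\to\infty$ first.

\subsection{Previous results}

The closest works are \cite{C} and that of Cortez and Fontbona \cite{CF}, where the $1$-Wasserstein distance between the empirical measure and $f_t$ is estimated by $C(1+t)N^{-\gamma}$ with $\gamma<1/2$.\footnote{For $\alpha$ close to $1$, the value of $\gamma$ stated in \cite[Theorem 1]{CF} has to be lowered: if $f_0=f_\infty$ and $\alpha<2$, the expected distance at time $0$ is at least $\IE|M_0-1|$, which has order $N^{1/\alpha-1}$.} For the related diffusion model of Bouchaud and M\'ezard \cite{BM}, Medo \cite{Me} used second moments to show that the mean-field description breaks down at times of order $N$ when $\alpha>2$. He left open the case $\alpha\le2$, where preliminary simulations pointed to the same order. A lognormal law for the mean wealth in that model is proposed in \cite{Me,LS}.

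The dichotomy at $\alpha=2$ has counterparts elsewhere. It underlies Gabaix's granular hypothesis \cite{Ga}. It also separates fully pushed from semi-pushed fronts in the predictions of \cite{BHK}; see \cite{EFHP} for the former, and \cite{To} for a model of the latter with independently branching particles. As for extremes, those of diffusions with mean-field drift are shown in \cite{KLZ} to behave as in the independent case. The point process that we obtain instead is a continuous-time version of Kabluchko's equilibria for branching random walks \cite{Ka}.

Our proofs draw on several known ideas: the duality between smoothing and potlatch processes \cite{HL,DL}, McKean's product formula for branching processes \cite{Mc}, perturbed test functions \cite{EK}, and implicit renewal theory \cite{Go,JO}. We apply the $N$-particle generator to products built from solutions of a \emph{transposed} kinetic equation. All one-particle terms then cancel. After rescaling, the remaining two-particle term is integrable under $f_\infty\otimes f_\infty$, so it can be evaluated from the bulk of the population. This is how we avoid following the rare agents who become very rich.

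\subsection{Plan of the paper}

Section \ref{sec:stability} contains the assumptions, the duality identity and the answer to (Q1). Sections \ref{sec:pareto} and \ref{sec:mean} treat (Q2) and (Q3), and can be read independently. Technical lemmas are proved in the Appendix.

\section{Stability of the rescaled system}\label{sec:stability}

Swapping $(L,R)$ and $(\tL,\tR)$ with probability $1/2$ changes neither \eqref{eq:kinetic} nor the particle system. We therefore take $(L,R,\tL,\tR)$ and $(\tL,\tR,L,R)$ equal in law, so that
\[
\psi(p)=\EE[L^p+R^p]-1=\EE[L^p+\tR^p]-1 .
\]
The following assumptions are in force in the whole paper.
\begin{itemize}
\item[(A1)] $\psi(\alpha)=0$ for some $\alpha>1$, and $\psi$ is finite in a neighbourhood of $\alpha$.
\item[(A2)] There is no $h>0$ such that $L,R\in\{0\}\cup e^{h\mathbb Z}$ a.s.
\item[(A3)] $L+\tR>0$ a.s.
\end{itemize}
By (A2), $\psi$ is strictly convex. Hence $\psi<0$ on $(1,\alpha)$, $\psi'(\alpha)>0$, and $\psi(0^+)>0$; the last inequality forces $\PP(L\tR>0)>0$. The initial state is any exchangeable vector in $\IR_+^N$ with $M_0>0$, and (A3) keeps $M_t$ positive. Exchangeability serves only to speak of agent $1$, and we write $\IE_\bv$ for a deterministic start at $\bv$.

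The symbols $\PP,\EE$ refer to the coefficients and to auxiliary variables, which are independent unless stated otherwise. We put $K=1+L+R+\tL+\tR$. Constants $C$ may change from line to line and do not depend on $N$. For $\bv\in\IR_+^N$ let
\[
\bar\bv=\frac1N\sum_i\delta_{v_i},\qquad m_p(\bv)=\frac1N\sum_iv_i^p,\qquad M=m_1,\qquad \hat m_p=\frac{m_p}{M^p}.
\]
The empirical measure of $\hV_t$ is $\mu_t^N$, and $\cW_p$ is the $p$-Wasserstein distance. The generator of $\bV_t$ is
\[
\cA\Phi(\bv)=\frac1{2(N-1)}\sum_{i\ne j}\EE[\Phi(\bv^{ij})-\Phi(\bv)],
\]
where $\bv^{ij}$ results from applying \eqref{eq:rule} to $(v_i,v_j)$. It commutes with dilations of $\bv$.

Two fixed-point equations will be needed:
\[
X\overset{d}{=}LX_1+RX_2,\qquad W\overset{d}{=}LW_1+\tR W_2,
\]
where subscripts indicate independent copies. Each has a unique non-negative solution of mean $1$ \cite{DL}. By \cite{Gu} and \cite[Theorem 2.2]{Li}, (A1) and (A2) give constants $c,c_*\in(0,\infty)$ with
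\begin{equation}\label{eq:tails}
\PP(X>x)\sim cx^{-\alpha},\qquad \PP(W>x)\sim c_*x^{-\alpha}\qquad(x\to\infty).
\end{equation}
The law of $X$ is $f_\infty$. The variable $W$ represents the total wealth that one unit of money eventually generates in an infinite economy. Set $\varphi(x)=\EE e^{-xW}$ and
\[
\Theta_p(x,y)=\EE[x'^p+y'^p]-(1+\psi(p))(x^p+y^p).
\]
From $0\le(u+v)^p-u^p-v^p\le C(u^{p-1}v+uv^{p-1})$ we get
\begin{equation}\label{eq:Theta}
0\le\Theta_p(x,y)\le C(x^{p-1}y+xy^{p-1}),\qquad 1<p\le\alpha .
\end{equation}

\begin{lemma}[the fixed points]\label{lem:fixed}
We have $\EE\Theta_\alpha(X_1,X_2)=2\alpha\psi'(\alpha)c$ and $\varphi(\infty)=0$. If $L+\tR$ has a finite moment of some negative order, then $\varphi(x)\le Cx^{-\delta}$ for some $\delta>0$.
\end{lemma}

These facts are essentially known, and short proofs are in the Appendix. We next record two elementary estimates. For $1<p<\alpha$, \eqref{eq:Theta} and the inequalities of Jensen and Young give $\gamma>0$ such that
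\begin{equation}\label{eq:Amp}
\cA m_p\le\psi(p)m_p+CMm_{p-1}\le-2\gamma m_p+CM^p .
\end{equation}
A trade between $i$ and $j$ changes $M$ by a centred amount $\Delta$, with
\begin{equation}\label{eq:Delta}
-(v_i+v_j)/N\le\Delta\le K(v_i+v_j)/N .
\end{equation}
Hence $M_t$ is a martingale and $\cA M^p\le CM^p$. With \eqref{eq:Amp} this yields
\begin{equation}\label{eq:crude}
\IE_\bv m_p(\bV_t)\le e^{-\gamma t}m_p(\bv)+Ce^{Ct}M(\bv)^p .
\end{equation}
For $1<r<\alpha\wedge2$, the inequality $|x+y|^r\le|x|^r+r|x|^{r-1}\mathrm{sgn}(x)y+C|y|^r$ gives, for bounded stopping times $\tau$,
\begin{equation}\label{eq:mart}
\IE_\bv|M_\tau-M_0|^r\le CN^{1-r}\,\IE_\bv\int_0^\tau m_r(\bV_s)\,ds .
\end{equation}

We come to the duality. For a measurable $h:\IR_+\to[0,1]$ define
\begin{align*}
\cD h(x)&=\EE[h(Lx)h(\tR x)]-h(x),\\
B^h(x,y)&=\EE[h(x')h(y')]-h(x)h(y)-h(y)\cD h(x)-h(x)\cD h(y).
\end{align*}
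The equation $\partial_th=\cD h$ is the Laplace transform of \eqref{eq:kinetic} with the trade matrix transposed. Directly from the definition of $\cA$,
\begin{equation}\label{eq:duality}
\cA\prod_kh(v_k)=\sum_i\cD h(v_i)\prod_{k\ne i}h(v_k)+\frac1{2(N-1)}\sum_{i\ne j}B^h(v_i,v_j)\prod_{k\ne i,j}h(v_k).
\end{equation}
Since $\cD\varphi=0$, the first sum vanishes for the function
\[
F(\bv)=\prod_k\varphi(v_k/N)=\EE e^{-S(\bv)},\qquad\text{where } S(\bv)=\frac1N\sum_kv_kW_k .
\]
The next lemma shows that $F$ is almost harmonic on the \emph{whole} state space.

\begin{lemma}[an almost harmonic function]\label{lem:F}
For every $\bv\in\IR_+^N$, with $M=M(\bv)$,
\[
e^{-M}\le F(\bv)\le\varphi(M),\qquad T_N|\cA F(\bv)|\le C(M\wedge1)\varphi(M)^{1/4}.
\]
Moreover, $H_N(x,y):=NT_NB^\varphi(x/N,y/N)$ satisfies $|H_N(x,y)|\le C(1+x)(1+y)$.
\end{lemma}

\begin{proof}
The lower bound on $F$ is Jensen's inequality. The upper bound holds because $\log\varphi$ is convex and vanishes at $0$. For the same reason $\varphi(x)\le\varphi(1)^{x\wedge1}$.

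Both $W_1'=LW_1+\tR W_2$ and $W_2'=RW_1+\tL W_2$ have the law of $W$, and $x'W_1+y'W_2=xW_1'+yW_2'$. Therefore
\begin{equation}\label{eq:cov}
B^\varphi(x,y)=\cov\big(e^{-xW_1'},e^{-yW_2'}\big).
\end{equation}
Let $\omega(x)=\EE[(xW\wedge1)^2]$. The variance of $e^{-xW}$ is at most $\omega(x)\wedge\varphi(x)$, hence at most $C\varphi(x)\omega(x\wedge1)$. By \eqref{eq:tails}, on $[0,1]$ the function $\omega$ is bounded by a multiple of $x^2$, $x^2\log(e/x)$ or $x^\alpha$ in the three cases of \eqref{eq:TN}. In each case
\[
NT_N\,\omega(z/N)\le C(z+z^2),\qquad 0\le z\le N .
\]
The Cauchy--Schwarz inequality in \eqref{eq:cov} now gives the bound on $H_N$. With $z_i=v_i\wedge N$ and $s=\frac1N\sum_iz_i\le M$, it also gives, through \eqref{eq:duality},
\[
T_N|\cA F(\bv)|\le CF(\bv)^{1/2}\Big(\frac1N\sum_i(\sqrt{z_i}+z_i)\Big)^2\le C(s+s^2)F(\bv)^{1/2}.
\]
We conclude using $F(\bv)^{1/2}\le\varphi(1)^{s/4}\varphi(M)^{1/4}$.
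\end{proof}

We also need a particle version of the contraction estimate of \cite{MT}, proved in the Appendix.

\begin{lemma}[relaxation over bounded times]\label{lem:relax}
Let $(f_t)$ solve \eqref{eq:kinetic}, let $1<p<\alpha$, and put $e_t(\lambda)=\IE|\int e^{-\lambda x}(\bar\bV_t-f_t)(dx)|$. If $e_0(\lambda)\le A\lambda^p+N^{-1/2}$ for all $\lambda\ge0$, then
\[
e_t(\lambda)\le A\lambda^pe^{\psi(p)t}+Ce^tN^{-1/2}\qquad\forall t,\lambda\ge0 .
\]
\end{lemma}

By \emph{independent initial data} we mean $\bV_0\sim f_0^{\otimes N}$, where $f_0$ is a law on $(0,\infty)$ with mean $1$ and a finite moment of some order larger than $1$. In that case $f_t\to f_\infty$ weakly \cite{MT}, hence in $\cW_1$, the means being equal.

\begin{theorem}[stability of the rescaled system]\label{thm:stability}
Let $1<p<\alpha$.
\begin{enumerate}
\item[(i)] There are $C,\gamma'>0$ such that $\IE[(\hat V_t^1)^p]\le Ce^{-\gamma't}\,\IE[(\hat V_0^1)^p]+C$ for all $t$, all $N$ and all initial conditions.
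\item[(ii)] If $t_N/\log N\to\infty$, then $\IE\cW_p^p(\mu^N_{t_N},f_\infty)\to0$ for arbitrary initial conditions.
\item[(iii)] For independent initial data, $\sup_{t\ge0}\IE\cW_1(\mu_t^N,f_t)\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $M(\bv)=1$, and let $\rho=\max_iv_i/(NM)$ be the largest share. Then $1\vee(N^{p-1}\rho^p)\le\hat m_p\le N^{p-1}$, so we may assume that $N$ is large. By the Markov property, it suffices to find $s>0$, independent of $N$, such that
\begin{equation}\label{eq:drift}
\sup_{t\le s}\IE_\bv\hat m_p(\bV_t)\le C\hat m_p(\bv),\qquad \IE_\bv\hat m_p(\bV_s)\le\tfrac12\hat m_p(\bv)+C .
\end{equation}

We begin with states where $\rho$ is small. If a trade changes $m_p$ by $\Delta_p$ and $M$ by $\Delta$, then it changes $\hat m_p$ by
\[
\Delta_p+m_p\,[(1+\Delta)^{-p}-1]+\Delta_p\,[(1+\Delta)^{-p}-1].
\]
When $\rho\le1/4$, \eqref{eq:Delta} gives $\Delta\ge-1/2$. The bracket is then $-p\Delta+O(|\Delta|^{r})$ with $r=p\wedge2$, and it is also $O(K\rho\wedge1)$. Since $\EE\Delta=0$ and $|\Delta_p|\le CK^p(v_i^p+v_j^p)/N$, we obtain
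\[
\cA\hat m_p\le\cA m_p+Cm_p\big(\rho^{r-1}+\EE[K^p(K\rho\wedge1)]\big).
\]
Fix $q\in(p,\alpha)$. By this estimate and \eqref{eq:Amp}, applied to $p$ and to $q$, there is $\varepsilon>0$ such that $\cA\hat m_p\le-\gamma\hat m_p+C$ and $\cA\hat m_q\le C$ on $\{\rho\le\varepsilon\}$. Let $\tau$ be the exit time of this set. If $\rho(\bv)\le\varepsilon_1\le\varepsilon$, Dynkin's formula gives
\[
\varepsilon^qN^{q-1}\IP_\bv(\tau\le t)\le\hat m_q(\bv)+Ct\le(N\varepsilon_1)^{q-p}\hat m_p(\bv)+Ct,
\]
and therefore
\begin{align*}
\IE_\bv\hat m_p(\bV_t)&\le e^{-\gamma t}\hat m_p(\bv)+C+N^{p-1}\IP_\bv(\tau\le t)\\
&\le(e^{-\gamma t}+\varepsilon^{-q}\varepsilon_1^{q-p})\hat m_p(\bv)+C(1+t).
\end{align*}
Fix $\varepsilon_1$ with $\varepsilon^{-q}\varepsilon_1^{q-p}\le1/4$. Then \eqref{eq:drift} holds on $\{\rho\le\varepsilon_1\}$ for any $s$ with $e^{-\gamma s}\le1/4$.

Now let $\rho(\bv)>\varepsilon_1$. Then $N^{p-1}\le\varepsilon_1^{-p}\hat m_p(\bv)$, which proves the first half of \eqref{eq:drift}. For $\lambda\ge1$, Lemma \ref{lem:F} gives
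\[
\IP_\bv(M_s<1/\lambda)\le e\,\IE_\bv F(\lambda\bV_s)\le e\varphi(\lambda)+Cs/T_N .
\]
Splitting according to this event and using \eqref{eq:crude},
\[
\IE_\bv\hat m_p(\bV_s)\le\big[\lambda^pe^{-\gamma s}+\varepsilon_1^{-p}(e\varphi(\lambda)+Cs/T_N)\big]\hat m_p(\bv)+C\lambda^pe^{Cs}.
\]
The bracket is at most $1/2$ if we take first $\lambda$, then $s$, and then $N$ large.

(ii) Fix $1<r<\alpha\wedge2$ and $s>0$, and start from $\bv$ with $M(\bv)=1$. As $\bar\bv$ and $f_\infty$ have the same mean, Lemma \ref{lem:relax} applies to $f_t\equiv f_\infty$ with exponent $r$ and $A=Cm_r(\bv)$. Also $\cW_1(\mu_s^N,\bar\bV_s)=|M_s-1|$, which is controlled by \eqref{eq:crude} and \eqref{eq:mart}. Hence
\[
\IE_\bv\Big|\int e^{-\lambda x}(\mu_s^N-f_\infty)(dx)\Big|\le\big(C\lambda^re^{\psi(r)s}+C_s\lambda N^{1/r-1}\big)m_r(\bv)+Ce^sN^{-1/2}.
\]
Apply this with $\bv=\hV_{t_N-s}$. By (i) and $\hat m_r\le N^{r-1}$, the quantity $\limsup_N\IE\hat m_r(\bV_{t_N-s})$ is bounded uniformly in $s$. Letting $N\to\infty$ and then $s\to\infty$, we find that $\mu^N_{t_N}\to f_\infty$ weakly, in probability. The moment bound (i) for an exponent in $(p,\alpha)$ upgrades this to the stated convergence.

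(iii) It is enough to consider sequences $t_N\to t\in[0,\infty]$. For $r>1$ close to $1$,
\[
\IE\hat m_r(\bV_0)\le2^r\int x^rf_0(dx)+N^{r-1}\IP(M_0<1/2)\le C,
\]
because the probability is exponentially small. So the proof of (ii) covers $t=\infty$. If $t<\infty$, Lemma \ref{lem:relax} with $A=0$ shows that $\bar\bV_{t_N}\to f_t$ weakly, in probability. Then $\IE(1-M_{t_N})_+\to0$, and $\IE M_{t_N}=1$ gives $M_{t_N}\to1$ in $L^1$. Thus $\mu^N_{t_N}\to f_t$ weakly in probability, and the claim follows since all these measures have mean $1$.
\end{proof}

\begin{remark}
\begin{itemize}
\item For $p\ge\alpha$, (ii) and Fatou's lemma give $\IE[(\hat V^1_{t_N})^p]\to\infty$. So the rescaled system has the same moment threshold as \eqref{eq:kinetic}, in agreement with the simulations reported in \cite{C}.
\item The process $\hV_t$ is Feller on a compact simplex, so it has exchangeable stationary laws. Since initial conditions are arbitrary, (ii) and Theorem \ref{thm:pareto} below hold for each of them.
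\end{itemize}
\end{remark}

\section{Large fortunes}\label{sec:pareto}

When a very rich agent meets an ordinary one, her fortune $x$ essentially breaks into the pieces $Lx$ and $\tR x$. Consider then the fragmentation process in which every piece does this independently at rate $1$. Let $(A_j(t))_j$ be the non-zero pieces at time $t$, starting from one piece of size $1$. We have $\EE\sum_jA_j(t)^p=e^{\psi(p)t}$, so the measure
\[
\pi(dx)=\alpha x^{-\alpha-1}dx\quad\text{on }(0,\infty)
\]
is preserved on average. Let $\Xi_t$ be the point process obtained by running the fragmentation for a time $t$ from a Poisson process of intensity $\pi$. Point measures carry the vague topology of $(0,\infty]$.

\begin{theorem}[Pareto's law in the finite economy]\label{thm:pareto}
Let $t_N/\log N\to\infty$, let the initial conditions be arbitrary, and let $\hat V^{(1)}\ge\dots\ge\hat V^{(N)}$ be the ranked coordinates of $\hV_{t_N}$.
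\begin{enumerate}
\item[(i)] If $x_N\to\infty$ and $x_N\le N^{1-\varepsilon}$ for some $\varepsilon>0$, then $\IP(\hat V^1_{t_N}>x_N)\sim cx_N^{-\alpha}$.
\item[(ii)] If $k_N\to\infty$ and $k_N/N\to0$, then $\hat V^{(k_N)}/(cN/k_N)^{1/\alpha}\to1$ in probability.
\item[(iii)] As $t\to\infty$, $\Xi_t$ converges in law to a point process $\Xi$, and
\[
\sum_k\delta_{\hat V^{(k)}/(cN)^{1/\alpha}}\longrightarrow\Xi\quad\text{in law.}
\]
Moreover, $\theta:=\lim_{t\to\infty}\EE\max_jA_j(t)^\alpha$ lies in $(0,1)$, and
\[
\IP\big(\hat V^{(1)}\le(cN)^{1/\alpha}y\big)\longrightarrow\exp(-\theta y^{-\alpha})\qquad\forall y>0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
\item Since $\hat V^1_t\le N$, the exponent $1$ in the range of (i) cannot be increased.
\item Independent samples from $f_\infty$ satisfy (i) and (ii) as well, but in (iii) they give a Poisson limit and $\theta=1$. So the kinetic equation predicts all ranks $1\ll k\ll N$ correctly, and overestimates the largest fortune, in law, by the factor $\theta^{-1/\alpha}$. The reason is that the richest agents enrich their recent partners, and thus appear in clusters.
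\end{itemize}
\end{remark}

The proof is given at the end of the section. For a measurable $g:\IR_+\to[0,1]$ vanishing near $0$, put
\[
u^g_t(x)=1-\EE\prod_j\big(1-g(xA_j(t))\big),\qquad I(g)=\lim_{t\to\infty}\int u_t^g\,d\pi .
\]
Conditioning on the first split shows that $h_t=1-u^g_t$ solves $\partial_th_t=\cD h_t$, that is,
\begin{equation}\label{eq:u}
\partial_tu^g_t(x)=\EE[u^g_t(Lx)+u^g_t(\tR x)]-u^g_t(x)-\EE[u^g_t(Lx)u^g_t(\tR x)].
\end{equation}
The linear part has integral zero under $\pi$, so the limit defining $I(g)$ is decreasing. The functional $I$ is monotone, and $|I(g)-I(\tilde g)|\le\int|g-\tilde g|\,d\pi$.

Let $\cG$ be the class of $C^1$ functions $g:\IR_+\to[0,1]$ that vanish near $0$ and are constant near $\infty$. If $g\in\cG$ vanishes on $[0,\delta]$, put $n_t(x)=\EE\#\{j:xA_j(t)>\delta\}$. For $0<\eta\le1$ and $1\le p\le\alpha$, differentiation of the product and Markov's inequality give
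\begin{equation}\label{eq:un}
u_t^{\eta g}(x)+x|\partial_xu_t^{\eta g}(x)|\le C\eta\,n_t(x),\qquad n_t(x)\le Cx^pe^{\psi(p)t}.
\end{equation}
We shall take $\eta=\eta_N$ either identically $1$ or tending to $0$. Accordingly we write
\[
I_*(g)=I(g)\quad\text{if }\eta\equiv1,\qquad I_*(g)=\int g\,d\pi\quad\text{if }\eta\to0 .
\]
The next two lemmas are proved in the Appendix.

\begin{lemma}[renewal estimates]\label{lem:renewal}
Let $g\in\cG$. Then $\int_0^\infty n_t(x)\,dt\le Cx^\alpha$ for all $x\ge0$, and $I(\eta g)/\eta\to I_*(g)$. If $b=b_N\to\infty$, then for every $x\ge0$
\[
\frac{b^\alpha}\eta\int_0^\infty u_t^{\eta g}(x/b)\,dt\longrightarrow\frac{I_*(g)}{\alpha\psi'(\alpha)}\,x^\alpha .
\]
\end{lemma}

\begin{lemma}[the mean over short times]\label{lem:short}
Assume that $M_0=1$ and that $\sup_N\IE m_p(\bV_0)<\infty$ for all $p\in(1,\alpha)$. Let $\tau=\inf\{s:|M_s-1|>1/\log N\}$. Then $\IP(\tau\le\log^2N)\le N^{1-\alpha+o(1)}$.
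\end{lemma}

All three parts of Theorem \ref{thm:pareto} come from the following formula.

\begin{proposition}[generating functional of large fortunes]\label{prop:gen}
Let $t_N/\log N\to\infty$ and $b=b_N\to\infty$, and let $\eta$ be as above. Assume that $\zeta:=\eta Nb^{-\alpha}$ satisfies $N^{1-\alpha+\varepsilon_0}\le\zeta\le C$ for some $\varepsilon_0>0$ and all large $N$. Then, for every $g\in\cG$ and arbitrary initial conditions,
\[
\IE\prod_i\big(1-\eta g(\hat V^i_{t_N}/b)\big)=\exp\big(-c\,\zeta I_*(g)\big)+o(\zeta).
\]
\end{proposition}

\begin{proof}
Let $\ell=(t_N/2)\wedge\log^2N$. We restart the system from $\hV_{t_N-\ell}$, so that $M_0=1$ and the time of interest is $\ell$. By Theorem \ref{thm:stability}, for every $p\in(1,\alpha)$,
\begin{equation}\label{eq:loceq}
\sup_{s\ge0}\IE\hat m_p(\bV_s)\le C,\qquad\sup_{s\ge0}\IE\cW_p^p(\mu_s^N,f_\infty)\to0 .
\end{equation}
Lemma \ref{lem:short} gives $\IP(\tau\le\ell)=o(\zeta)$. Put
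\[
U_t(x)=u_t^{\eta g}(x/b),\qquad\Phi_t(\bv)=\prod_k(1-U_t(v_k)),\qquad\beta_t=-\frac N{2\zeta}B^{1-U_t}.
\]
Since $1-U_t$ solves the transposed equation, \eqref{eq:duality} becomes
\begin{equation}\label{eq:APhi}
(\cA-\partial_t)\Phi_t(\bv)=-\frac\zeta{N(N-1)}\sum_{i\ne j}\beta_t(v_i,v_j)\prod_{k\ne i,j}(1-U_t(v_k)).
\end{equation}

\emph{Step 1: bounds on $\beta_t$.} Fix $\varepsilon\in(0,1)$ with $\alpha-\varepsilon>1$ and $\psi(\alpha+\varepsilon)<\infty$. Let $r=\alpha+\varepsilon-1$, so that $r<\alpha$, and define
\[
\kappa(t)=\sup_{x>0}\frac{b^\alpha n_t(x/b)}{x^{\alpha-\varepsilon}+x^{\alpha+\varepsilon}} .
\]
As $n_t$ is increasing, $\kappa(t)\le C\sum_{j\in\mathbb Z}e^{-\alpha j-\varepsilon|j|}b^\alpha n_t(e^j/b)$. Moreover $b\le N$, so \eqref{eq:un} gives $\kappa(t)\le CN^\varepsilon e^{\psi(\alpha-\varepsilon)t}$. Using Lemma \ref{lem:renewal} in the first bound and $\ell/\log N\to\infty$ in the second,
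\begin{equation}\label{eq:kappa}
\int_0^\infty\kappa(t)\,dt\le C,\qquad\int_\ell^\infty\kappa(t)\,dt\to0 .
\end{equation}
Dropping the index $t$, let $\Psi(x,y)=\EE[U(x')+U(y')-U(x')U(y')]\in[0,1]$. Expanding the definition of $B^{1-U}$,
\begin{equation}\label{eq:beta}
\begin{split}
\tfrac{2\zeta}N\beta(x,y)={}&\Psi(x,y)-\Psi(x,0)-\Psi(0,y)\\
&+U(y)\Psi(x,0)+U(x)\Psi(0,y)-U(x)U(y).
\end{split}
\end{equation}
By \eqref{eq:un}, $|U'(x)|\le C\frac\zeta N\kappa(t)(1+x)^r$. Since $\EE K^{1+r}<\infty$, it follows that $|\nabla\Psi(x,y)|\le C\frac\zeta N\kappa(t)(1+x+y)^r$. For $y\le x$ we bound the absolute value of \eqref{eq:beta} by $|\Psi(x,y)-\Psi(x,0)|+\Psi(0,y)+U(y)$, and use $\Psi(0,0)=U(0)=0$. The case $x\le y$ is symmetric. Thus
\begin{equation}\label{eq:betabound}
\begin{split}
|\beta_t(x,y)|&\le C\kappa(t)\,[x(1+y)^r+y(1+x)^r],\\
|\nabla\beta_t(x,y)|&\le C\kappa(t)(1+x+y)^r .
\end{split}
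\end{equation}
Only powers smaller than $\alpha$ appear here.

\emph{Step 2: the equilibrium value.} Let $\bar\beta(t)=\EE\beta_t(X_1,X_2)$, so that $|\bar\beta|\le C\kappa$. Fix $x,y$ and integrate \eqref{eq:beta} over $t$. By Lemma \ref{lem:renewal} and \eqref{eq:un},
\[
\frac N\zeta\int_0^\infty U_t(z)\,dt\le Cz^\alpha,\qquad\sup_tU_t(z)\le1\wedge C(z/b)^\alpha .
\]
So, by dominated convergence, the terms containing two or more factors $U$ disappear in the limit. Lemma \ref{lem:renewal} gives the limit of the linear terms, and $\EE[L^\alpha+\tR^\alpha]=\EE[\tL^\alpha+R^\alpha]=1$. We find
\[
\int_0^\infty\beta_t(x,y)\,dt\longrightarrow\frac{I_*(g)}{2\alpha\psi'(\alpha)}\,\Theta_\alpha(x,y).
\]
By \eqref{eq:kappa} and \eqref{eq:betabound} we may integrate this against $f_\infty\otimes f_\infty$. Lemma \ref{lem:fixed} then yields
\begin{equation}\label{eq:intbeta}
\int_0^\ell\bar\beta(t)\,dt\longrightarrow cI_*(g).
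\end{equation}

\emph{Step 3: replacement by the equilibrium value.} Fix $p\in(1\vee r,\alpha)$ and set
\[
\cE_N(\bv)=\sup_{t\ge0}\frac{|(\cA-\partial_t+\zeta\bar\beta(t))\Phi_t(\bv)|}{\zeta\kappa(t)} .
\]
We claim that $\cE_N(\bv^N)\to0$ whenever $\cW_p(\bar\bv^N,f_\infty)\to0$. Indeed, the bracket in \eqref{eq:betabound} is then uniformly integrable under the measures $\bar\bv^N\otimes\bar\bv^N$. The product in \eqref{eq:APhi} differs from $\Phi_t(\bv)$ by at most $1\wedge Cb^{-\alpha}(v_i^\alpha+v_j^\alpha)$, so it can be replaced by $\Phi_t(\bv)$. The diagonal terms $i=j$ can be added, at a cost $C(1+m_r)\max_iv_i/N\to0$. Finally, the functions $\beta_t/\kappa(t)$ are equicontinuous on compact sets, uniformly in $t$ and $N$. Hence their integrals against $\bar\bv^N\otimes\bar\bv^N-f_\infty\otimes f_\infty$ tend to $0$ uniformly in $t$. This proves the claim.

We also have $\cE_N\le C(1+M+Mm_r)$. By \eqref{eq:loceq}, the variables $\cE_N(\bV_s)\ind_{s<\tau}$ are thus bounded in $L^{p/r}$. They tend to $0$ in probability, uniformly in $s$, by the claim and \eqref{eq:loceq}. Therefore
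\begin{equation}\label{eq:err}
\sup_{s\le\ell}\IE[\cE_N(\bV_s)\ind_{s<\tau}]\to0 .
\end{equation}

\emph{Step 4: conclusion.} Apply Dynkin's formula, up to time $\ell\wedge\tau$, to the uniformly bounded process
\[
s\mapsto\exp\Big(-\zeta\int_0^{\ell-s}\bar\beta(t)\,dt\Big)\Phi_{\ell-s}(\bV_s).
\]
Its drift is at most $C\zeta\kappa(\ell-s)\cE_N(\bV_s)$ in absolute value. By \eqref{eq:kappa}, \eqref{eq:err} and $\IP(\tau\le\ell)=o(\zeta)$,
\[
\IE\Phi_0(\bV_\ell)=\exp\Big(-\zeta\int_0^\ell\bar\beta(t)\,dt\Big)\IE\Phi_\ell(\bV_0)+o(\zeta).
\]
By \eqref{eq:un}, $1-\Phi_\ell(\bV_0)\le CN^pe^{\psi(p)\ell}=o(\zeta)$. In view of \eqref{eq:intbeta}, we have proved the proposition with $\bV_\ell$ in place of $\hV_\ell$.

To pass to $\hV_\ell$, choose $g_\pm\in\cG$ with $\int(g_+-g_-)\,d\pi$ arbitrarily small and $g_-\le g(\cdot/m)\le g_+$ for all $m$ near $1$. Outside an event of probability $o(\zeta)$ we have $|M_\ell-1|\le1/\log N$. The result follows from the formula for $g_\pm$, since $I_*$ is $1$-Lipschitz in $L^1(\pi)$.
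\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pareto}]
(i) Take $b=x_N$ and $\eta=b/(N\log N)$. Then $\zeta=b^{1-\alpha}/\log N$ is admissible and tends to $0$. At most $N/(\delta b)$ rescaled fortunes exceed $\delta b$, so $\sum_i\eta g(\hat V^i_{t_N}/b)\le1/(\delta\log N)$. Hence one minus the product in Proposition \ref{prop:gen} equals this sum times $1+o(1)$, uniformly. We get $b^\alpha\IE g(\hat V^1_{t_N}/b)\to c\int g\,d\pi$. It remains to approximate $\ind_{(1,\infty)}$ from above and below in $\cG$.

(ii) Take $b=(cN/k_N)^{1/\alpha}$ and $\eta=\lambda/k_N$ with $\lambda>0$, so that $\zeta=\lambda/c$. Since $-\log(1-\eta g)=(1+o(1))\eta g$, the Laplace transform of $k_N^{-1}\sum_ig(\hat V^i_{t_N}/b)$ converges to that of the constant $\int g\,d\pi$. Thus $k_N^{-1}\#\{i:\hat V^i_{t_N}>yb\}\to y^{-\alpha}$ in probability for every $y>0$, which implies (ii).

(iii) Take $b=(cN)^{1/\alpha}$ and $\eta=1$. Then $\IE\prod_i(1-g(\hat V^i_{t_N}/b))\to e^{-I(g)}$. The corresponding expectation for $\Xi_t$ is $\exp(-\int u_t^g\,d\pi)$, which has the same limit. Both families are tight, because $I(g)\le\int g\,d\pi$. The generating functional on $\cG$ determines the law of a point process, so they converge to a common limit $\Xi$.

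Approximating $\ind_{(y,\infty)}$ in $\cG$ gives the law of the maximum, since
\[
I(\ind_{(y,\infty)})=\lim_{t\to\infty}\int\PP\big(x\max_jA_j(t)>y\big)\,\pi(dx)=\theta y^{-\alpha}.
\]
This limit is decreasing and $\PP(L\tR>0)>0$, so $\theta\le\EE\max_jA_j(1)^\alpha<\EE\sum_jA_j(1)^\alpha=1$. Finally, take a non-zero $g\in\cG$ with $g\le\ind_{(1,\infty)}$. By Lemma \ref{lem:renewal}, $\theta\ge I(\eta g)>0$ for small $\eta$.
\end{proof}

\section{Fluctuations of the mean wealth}\label{sec:mean}

Let $a=\alpha\wedge2$, and define
\[
D=\begin{cases}
\dfrac{\var(L+R+\tL+\tR)}4+\dfrac{\var(L+R)\var(L+\tR)}{2|\psi(2)|}&\text{if }\alpha>2,\\[3mm]
2\psi'(2)\,c\,c_*&\text{if }\alpha=2,\\[2mm]
\dfrac{\Gamma(2-\alpha)}{\alpha-1}\,\alpha\psi'(\alpha)\,c\,c_*&\text{if }\alpha<2 .
\end{cases}
\]
This constant is positive: if $L+R$ or $L+\tR$ were a.s.\ equal to $1$, then $\psi$ would be non-increasing. Let $Z$ be the centred L\'evy process without negative jumps such that
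\[
\EE e^{-\lambda Z_t}=e^{tD\lambda^a}\qquad\forall\lambda\ge0,
\]
and let $Y$ solve $dY_t=Y_{t^-}dZ_t$, $Y_0=1$. It is a positive martingale with independent and stationary multiplicative increments. For $\alpha\ge2$ it is the geometric Brownian motion $\exp(Z_t-Dt)$.

\begin{theorem}[scaling limit of the mean wealth]\label{thm:mean}
Assume that $\max_i\hat V_0^i/N\to0$ in probability. Then $(M_{tT_N}/M_0)_{t\ge0}$ converges to $(Y_t)_{t\ge0}$ in finite-dimensional distributions. If $\alpha\ge2$, it also converges in law in the Skorokhod space.
\end{theorem}

The proof rests on a sharp form of Lemma \ref{lem:F} near equilibrium. Put $\chi(y)=Dy^ae^{-y}$.

\begin{lemma}[limit of the generator]\label{lem:limit}
Let $y\ge0$, and assume that $\bar\bv^N$ converges in $\cW_1$ to the law of $yX$. Then $S(\bv^N)\to y$ in probability, and $T_N\cA F(\bv^N)\to\chi(y)$.
\end{lemma}

\begin{proof}
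The assumption implies $M(\bv^N)\to y$ and $\max_iv_i/N\to0$. Since $\varphi(x)=1-x+o(x)$, we get $F(\lambda\bv^N)\to e^{-\lambda y}$ for all $\lambda\ge0$, which is the first claim. Likewise, in
\[
T_N\cA F(\bv)=\frac1{2N(N-1)}\sum_{i\ne j}H_N(v_i,v_j)\prod_{k\ne i,j}\varphi(v_k/N)
\]
the products tend to $e^{-y}$ uniformly in $i,j$. We show below that $H_N$ converges locally uniformly to a continuous function $H$, homogeneous of degree $a$, with $\EE H(X_1,X_2)=2D$. This suffices, because the bound on $H_N$ in Lemma \ref{lem:F} provides uniform integrability and makes the diagonal negligible.

Let $\alpha>2$. Then $W\in L^2$, and \eqref{eq:cov} gives $H(x_1,x_2)=x_1x_2\cov(W_1',W_2')$. Computing the variance of $W_1'+W_2'=(L+R)W_1+(\tL+\tR)W_2$, we find
\[
\cov(W_1',W_2')=\tfrac12\var(L+R+\tL+\tR)+\var(L+R)\var(W).
\]
The fixed-point equation gives $\var(W)=\var(L+\tR)/|\psi(2)|$, so this covariance is $2D$.

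Let $\alpha\le2$, and put
\[
w(x)=\varphi(x)-1+x=x\int_0^\infty(1-e^{-xs})\PP(W>s)\,ds .
\]
By \eqref{eq:tails}, $NT_Nw(z/N)$ is at most $C(1+z^\alpha)$ and converges locally uniformly to $d_\alpha c_*z^\alpha$, where $d_2=1$ and $d_\alpha=\Gamma(2-\alpha)/(\alpha-1)$ for $\alpha<2$. We insert
\[
\varphi(x_1)\varphi(x_2)=1-x_1-x_2+w(x_1)+w(x_2)+(1-\varphi(x_1))(1-\varphi(x_2))
\]
into both terms of $B^\varphi$. The linear parts cancel, since money is conserved on average. The last product is at most $(x_1x_2)^{q/2}$ for any $q\in(0,2]$. Take $q=2$ if $\alpha=2$, and otherwise $q\in(\alpha,2)$ with $\psi(q)<\infty$. On compact sets this product then contributes $O(NT_NN^{-q})=o(1)$ to $H_N$. By dominated convergence $H=d_\alpha c_*\Theta_\alpha$, and Lemma \ref{lem:fixed} gives $\EE H(X_1,X_2)=2D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
We first start from deterministic vectors $\bv^N$ with $M(\bv^N)=1$ and $\max_iv_i/N\to0$. Fix $t,\lambda>0$, take $Y$ independent of everything else, and put
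\[
G_s(\bv)=\EE F(\lambda Y_s\bv)=\EE e^{-\lambda Y_sS(\bv)}.
\]
The generator of $Y$ maps $y\mapsto e^{-xy}$ to the bounded function $y\mapsto\chi(xy)$. Hence $\partial_sG_s(\bv)=\EE\chi(\lambda Y_sS(\bv))$. Dynkin's formula for $s\mapsto G_{t-s}(\bV_{sT_N})$ gives
\begin{equation}\label{eq:interp}
\IE F(\lambda\bV_{tT_N})-G_t(\bv^N)=\int_0^t\IE\EE\,\mathcal R_N(\lambda Y_{t-s}\bV_{sT_N})\,ds,
\end{equation}
where $\mathcal R_N(\bv)=T_N\cA F(\bv)-\EE\chi(S(\bv))$.

By Lemma \ref{lem:F}, $\mathcal R_N$ is bounded uniformly in $N$ and $\bv$. For fixed $s>0$, its argument in \eqref{eq:interp} is $\hV_{sT_N}$ multiplied by $\lambda Y_{t-s}M_{sT_N}$. This factor has mean $\lambda$, so it is tight. Since $T_N/\log N\to\infty$, Theorem \ref{thm:stability}(ii) and Lemma \ref{lem:limit} show that the integrand tends to $0$. So the right side of \eqref{eq:interp} tends to $0$. For the same reasons, $F(\lambda\bV_{tT_N})-e^{-\lambda M_{tT_N}}\to0$ in probability. Finally $S(\bv^N)\to1$ in probability, as in the first lines of the proof of Lemma \ref{lem:limit}. Therefore
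\[
\IE e^{-\lambda M_{tT_N}}\longrightarrow\EE e^{-\lambda Y_t}.
\]

This holds along every admissible sequence $\bv^N$. By scaling and conditioning it extends to random initial states, with the conditional law of $M_{tT_N}/M_0$ given $\bV_0$ converging in probability. By Theorem \ref{thm:stability}(ii), the state at time $tT_N$ again satisfies the hypothesis of the theorem. The Markov property now shows that the ratios of $M$ over successive intervals converge jointly to independent ratios of $Y$. This is the convergence of finite-dimensional distributions.

For each $t$, the non-negative variables $M_{tT_N}/M_0$ and their limit all have mean $1$, so they are uniformly integrable. By a criterion of Aldous \cite[Proposition 1.2]{Al}, martingales with this property that converge in finite-dimensional distributions to a continuous process also converge in the Skorokhod space. This gives the last assertion.
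\end{proof}

\begin{corollary}[lifetime of chaos]\label{cor:lifetime}
For independent initial data and any sequence $t_N\ge0$,
\[
\IE\cW_1(\bar\bV_{t_N},f_{t_N})\to0\quad\Longleftrightarrow\quad t_N/T_N\to0 .
\]
For fixed $t>0$, we have $\IE\cW_1(\bar\bV_{tT_N},f_{tT_N})\to\EE|Y_t-1|$, and $\bar\bV_{tT_N}$ converges in law to the image of $f_\infty$ under the random map $x\mapsto Y_tx$.
\end{corollary}

\begin{proof}
We have $|M_s-1|\le\cW_1(\bar\bV_s,f_s)\le|M_s-1|+\cW_1(\mu_s^N,f_s)$. By Theorem \ref{thm:stability}(iii), it follows that $\IE\cW_1(\bar\bV_s,f_s)=\IE|M_s-1|+o(1)$ uniformly in $s$. The function $\IE|M_s-1|=2\IE(1-M_s)_+$ is non-decreasing in $s$. Since $M_0\to1$ and $\max_iV_0^i/N\to0$, Theorem \ref{thm:mean} shows that its value at $s=tT_N$ tends to $\EE|Y_t-1|$. This limit is positive for $t>0$ and vanishes as $t\to0$, which gives the equivalence. The last claim combines Theorems \ref{thm:stability}(ii) and \ref{thm:mean}.
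\end{proof}

We finally let $t\to\infty$ before $N\to\infty$. Theorem \ref{thm:mean} does not cover this order of limits, but the bound in Lemma \ref{lem:F} is strong enough to do so.

\begin{theorem}[rate of collapse]\label{thm:rate}
Assume that $L+\tR$ has a finite moment of some negative order, and that all initial fortunes are positive. Then $t^{-1}\log M_t\to-\Lambda_N$ a.s.\ as $t\to\infty$, where $\Lambda_N$ is deterministic and
\[
\Lambda_N\sim\frac{\Gamma(a)D}{T_N}\qquad(N\to\infty).
\]
\end{theorem}

\begin{proof}
The dynamics is linear and order preserving, so we may take $\bV_0=(1,\dots,1)$. After $n$ trades, $NM$ is the sum of the entries of a product of $n$ i.i.d.\ non-negative matrices. Each trade multiplies $M$ by a factor between $1\wedge(L+\tR)\wedge(\tL+R)$ and $K$, and both bounds have integrable logarithms. By the Furstenberg--Kesten theorem \cite{FK} and the law of large numbers for the number of trades, $t^{-1}\log M_t$ converges a.s.\ and in $L^1$ to a constant $-\Lambda_N$.

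Consider
\[
G(\bv)=\EE\log S(\bv)=\int_0^\infty\big(e^{-y}-F(y\bv)\big)\frac{dy}y .
\]
By Lemma \ref{lem:F}, $\EE\log W\le G-\log M\le0$, and $\EE\log W$ is finite by Lemma \ref{lem:fixed}. The same two lemmas give
\begin{equation}\label{eq:dom}
T_N|\cA F(y\hV_s)|\le C\,(y\wedge y^{-\delta/4}),
\end{equation}
which is integrable against $dy/y$. We integrate Dynkin's formula for $F(y\,\cdot)$ against this measure and use its scale invariance. Dividing by $t$, we obtain
\[
T_N\Lambda_N=\lim_{t\to\infty}\frac1t\int_0^t\Big(\int_0^\infty\IE\big[T_N\cA F(y\hV_s)\big]\frac{dy}y\Big)ds .
\]
By Theorem \ref{thm:stability}(ii), Lemma \ref{lem:limit} and \eqref{eq:dom}, the inner integral tends to $\int_0^\infty\chi(y)\,dy/y=\Gamma(a)D$ along every sequence $s_N\ge\log^2N$. The convergence is therefore uniform in $s\ge\log^2N$, and the theorem follows.
\end{proof}

\begin{remark}
\begin{itemize}
\item When the coefficients are square integrable, the decay rate supplied by \cite[Theorem 1]{C} has order $1/N$. This is the true order for $\alpha>2$. The collapse is faster by a factor of order $\log N$ when $\alpha=2$, and $N^{2-\alpha}$ when $\alpha<2$.
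\item For $\alpha<2$, the process $Y$ is multiplied by more than $1+z$ at rate $\alpha\psi'(\alpha)\,c\,c_*z^{-\alpha}$. Informally, $c$ measures how often a large fortune appears, and $c_*$ how much wealth it goes on to create. Since $c_*$ involves the joint law of $(L,\tR)$, it cannot be read from \eqref{eq:kinetic}.
\item We have not obtained rates of convergence. Nor do we treat trades with $\psi'(1)\ge0$, for which there is no Pareto index $\alpha>1$.
\end{itemize}
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:fixed}]
For $1<p<\alpha$, the fixed-point equation gives $\EE\Theta_p(X_1,X_2)=-2\psi(p)\EE X^p$. Let $p\uparrow\alpha$. The left side converges by \eqref{eq:Theta} and dominated convergence. On the right, $-\psi(p)\sim\psi'(\alpha)(\alpha-p)$, and $(\alpha-p)\EE X^p\to\alpha c$ by \eqref{eq:tails}. This proves the first claim.

By (A3), $z=\PP(W=0)$ solves $z=z^2\PP(L\tR>0)+z\PP(L\tR=0)$. As $z<1$ and $\PP(L\tR>0)>0$, we get $\varphi(\infty)=z=0$.

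For the last claim, let $A=(L\vee\tR)\wedge1$ and $A'=L\wedge\tR$, so that $\varphi(x)\le\EE[\varphi(Ax)\varphi(A'x)]$. The variable $A$ has a finite negative moment, and $\PP(A'=0)<1$. So we can choose $\delta$ small and then $x_0$ large with $\vartheta:=\EE[A^{-\delta}\varphi(A'x_0)]<1$. The finite numbers $s_n=\sup_x\varphi(x)(x\wedge n)^\delta$ then satisfy $s_n\le x_0^\delta\vee\vartheta s_n$. Hence $s_n\le x_0^\delta$ for all $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:relax}]
Let $g_t(\lambda)=\frac1N\sum_ie^{-\lambda V_t^i}$. From the form of $\cA$,
\[
dg_t(\lambda)=\big(\EE[g_t(L\lambda)g_t(R\lambda)]-g_t(\lambda)+O(1/N)\big)dt+d\mathcal M_t,
\]
where $\mathcal M$ is a martingale with $d\langle\mathcal M\rangle_t\le(2/N)\,dt$. The Laplace transform of $f_t$ solves the same equation without the two error terms. Variation of constants gives
\[
e_t(\lambda)\le e^{-t}(A\lambda^p+N^{-1/2})+\int_0^te^{-(t-s)}\EE[e_s(L\lambda)+e_s(R\lambda)]\,ds+C_0N^{-1/2}.
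\]
The function $\bar e_t(\lambda)=A\lambda^pe^{\psi(p)t}+(e^t+C_0(2e^t-1))N^{-1/2}$ satisfies this relation with equality. So the bounded function $d(t)=\sup_\lambda(e_t(\lambda)-\bar e_t(\lambda))_+$ obeys $d(t)\le2\int_0^td(s)\,ds$, and vanishes by Gr\"onwall's lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:renewal}]
For $f$ with $f(0)=0$, let $P_tf(x)=\EE\sum_jf(xA_j(t))$ and $\cU f=\int_0^\infty P_tf\,dt$. The generator of $P_t$ is the linear part of \eqref{eq:u}. The measure $\nu=\EE[L^\alpha\delta_{\log L}+\tR^\alpha\delta_{\log\tR}]$ is a non-arithmetic probability on $\IR$ with mean $\psi'(\alpha)>0$. Under the substitution $\tilde f(z)=e^{-\alpha z}f(e^z)$, $P_t$ becomes the semigroup of the random walk that jumps at rate $1$ with law $\nu$. Hence
\[
x^{-\alpha}\cU f(x)=\sum_{n\ge0}\int\tilde f(\log x+z)\,\nu^{*n}(dz).
\]
Suppose that $|f(x)|\le x^{\alpha-\varepsilon}\wedge x^{\alpha+\varepsilon}$, that is, $|\tilde f(z)|\le e^{-\varepsilon|z|}$. The renewal measure is uniformly bounded on unit intervals, so $|\cU f(x)|\le C_\varepsilon x^\alpha$. If $f$ is also continuous, the key renewal theorem on the line \cite[Chapter XI]{Fe} gives
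\begin{equation}\label{eq:KRT}
\lim_{x\to0}x^{-\alpha}\cU f(x)=\frac1{\alpha\psi'(\alpha)}\int f\,d\pi .
\end{equation}
The first claim follows, since $n_t=P_t\ind_{(\delta,\infty)}$.

Write $u_t=u_t^{\eta g}$ and $J(x)=\int_0^\infty\EE[u_t(Lx)u_t(\tR x)]\,dt$. We integrate Duhamel's formula for \eqref{eq:u}, once over $t$ and once against $\pi$, to get
\begin{equation}\label{eq:duhamel}
\int_0^\infty u_t\,dt=\cU(\eta g-J),\qquad I(\eta g)=\int(\eta g-J)\,d\pi .
\end{equation}
Fix $\varepsilon>0$ with $\alpha-2\varepsilon>1$ and $\psi(\alpha+\varepsilon)<\infty$. By \eqref{eq:un} and the first claim, $\int_0^\infty u_t(x)\,dt\le C\eta x^p$ for $p=\alpha-2\varepsilon$ and for $p=\alpha$. Also $u_t(x)\le1\wedge C\eta x^\alpha\le C\eta^{\varepsilon/\alpha}x^\varepsilon$. Hence
\[
0\le J(x)\le C\eta^{1+\varepsilon/\alpha}(x^{\alpha-\varepsilon}\wedge x^{\alpha+\varepsilon}),
\]
and $J$ is continuous by \eqref{eq:un} and dominated convergence. If $\eta\equiv1$, we apply \eqref{eq:KRT} to $g-J$. If $\eta\to0$, then $J$ contributes $o(\eta)x^\alpha$ and $o(\eta)$ to the two expressions in \eqref{eq:duhamel}, and we apply \eqref{eq:KRT} to $g$.
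\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:short}]
Write $\ell=\log^2N$, and fix $p\in(1,\alpha)$ and $\varepsilon\in(0,1)$. Let $\sigma$ be the first time at which some fortune exceeds $N^{1-\varepsilon}$, and put $\sigma_*=\sigma\wedge\tau\wedge\ell$. Since $M\le2$ before $\tau$, \eqref{eq:Amp} gives $\IE m_p(\bV_{\sigma_*})\le C\ell$. Hence
\[
\IP(\sigma\le\tau\wedge\ell)\le C\ell N^{1-p(1-\varepsilon)}.
\]
As $p$ and $\varepsilon$ are arbitrary, it remains to show that the event $E=\{\tau\le\ell,\ \tau<\sigma\}$ has probability smaller than any power of $N$.

Fix an integer $n$ and let $d=1/(2n\log N)$. Put $\tau_0=0$ and $\tau_{k+1}=\inf\{s>\tau_k:|M_s-M_{\tau_k}|>d\}$. On $E$, every jump of $M$ up to and including time $\tau$ has size at most $2N^{-\varepsilon}$, which is less than $d$ for large $N$. So $M$ moves by at most $2d$ from each $\tau_k$ to the next, and $E\subset\{\tau_n\le\sigma_*\}$.

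Fix $1<r<\alpha\wedge2$. Before $\sigma_*$ we have $N^{1-r}m_r\le2N^{-\varepsilon(r-1)}$. By \eqref{eq:mart} and the strong Markov property,
\[
\IP(\tau_{k+1}\le\sigma_*)\le Cd^{-r}\ell N^{-\varepsilon(r-1)}\,\IP(\tau_k\le\sigma_*).
\]
Thus $\IP(E)\le N^{-n\varepsilon(r-1)+o(1)}$, and $n$ is arbitrary.
\end{proof}

\end{document}
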